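# Coherence Sets a Floor on Density Ripples from One to Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact lower bound on the density ripples that a thermal Bose gas develops in time of flight. It holds for any trap, interaction strength and temperature, and shows that the linearized one-dimensional (1D) phase model, with the true response to a phase imprint, is a floor in every dimension. For a sudden release the floor is proportional to the squared first-order coherence, so three-dimensional (3D) long-range order cannot suppress the ripples. For classical fields we extend the bound to all orders in the phase fluctuations and recover the nonlinear 1D spectrum as a case of equality. In Bogoliubov theory, with all transverse modes and with interactions during flight, the floor is attained asymptotically at every chemical potential. The peak of the spectrum is then governed by $k_BT/N\hbar\omega_z$ divided by the axial expansion factor. The occupation of 1D modes, on which measured amplitudes were found to collapse, is proportional to this variable within 7% for six traps spanning the experiment, but not in general.

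---

Thermal fluctuations of the phase destroy long-range order in a 1D Bose gas and leave it intact in three dimensions [1]. The distinction follows from Bogoliubov's inequality [2], which uses only the fact that a slow twist of the phase costs little kinetic energy. Elongated atomic clouds lie between the two cases [3,4]. Their phase twists can be seen directly, because free expansion converts them into density ripples.

Calculations of the ripple spectrum have relied on a model of the trapped state. Dettmer, Hellweg and co-workers treated the 3D Thomas-Fermi regime by radial averaging [5], and Tozzo and Dalfovo followed individual Bogoliubov modes through the expansion [6]. Imambekov *et al.* related the ballistic spectrum to the two-body density matrix and evaluated it in low dimensions [7]. Schemmer *et al.* corrected the closed 1D formula and extended it to trapped clouds [8].

Shah *et al.* measured the spectrum across the whole crossover [9], varying $\tilde\mu=\mu/\hbar\omega_\perp$ and $\tilde T=k_BT/\hbar\omega_\perp$. Its peak collapsed onto a roughly linear function of the relative occupation $N_{1D}/N$ of low-energy axial modes, and its temperature dependence faded above $\tilde\mu\approx4.5$. Towards 3D the ripples were weaker than in Gross-Pitaevskii (GP) simulations with a random axial phase. The authors suggested increased coherence from transverse modes as a possible cause, and called for calculations with higher Bogoliubov modes or stochastic GP fields.

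Here we replace the empirical collapse by an inequality that holds in the full many-body theory. We then examine both of the proposed extensions, establish when the inequality becomes an equality, and identify the scaling variable of the crossover. The derivations are in the Supplemental Material, Secs. A–E.

Consider $N$ atoms in the Gibbs state of $H=\sum_j\mathbf p_j^2/2m+V(\mathbf r_1,\dots,\mathbf r_N)$, where $V$ contains the trap and the interactions. Let $n(z)$ be the mean line density. The cloud is imaged a time $t$ after release, and $\tilde n(q)=\sum_je^{-iqz_j}$ is the Fourier component of its line density. We use two normalizations of the ripple spectrum,

$$
S(q)=\frac{\operatorname{Var}\tilde n(q)}{N},\qquad P(q)=\frac{\operatorname{Var}\tilde n(q)}{\omega_zt\,N^2},\tag{1}
$$

the second being that of Ref. [9].

Let $Y$ be any bounded statistic of the image. Suppose that a small phase step is imprinted at $z=y$ just before release, and let $K(y)$ be the resulting change of $\langle Y\rangle$ per radian. Our first result is (Sec. A)

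$$
\boxed{\;\operatorname{Var}Y\;\ge\;\frac{mk_BT}{\hbar^2}\int\frac{|K(y)|^2}{n(y)}\,dy\;}\tag{2}
$$

No assumption is made about dimensionality, condensation, collisions during the flight or the imaging system.

The right-hand side of Eq. (2) is the first-order variance produced by a random phase $f(z)$ with $\langle f'(y)f'(y')\rangle=[mk_BT/\hbar^2n(y)]\,\delta(y-y')$. This is the stochastic 1D model. Equation (2) also holds within Bogoliubov theory for any trap, with the condensate density and the linearized GP response. *Higher Bogoliubov modes can therefore only add to the ripples of the linearized phase model.*

The response can be measured. If a weak grating $\eta\cos qz$ imprinted on a uniform guide shifts $\langle\tilde n(q)\rangle$ by $N\eta R$, then $S\ge4mk_BT|R|^2/(\hbar q)^2$. This bounds $T$ from above without an equation of state or an optical transfer function.

The ingredients of Eq. (2) are known: the quantum Cramér-Rao inequality [10] and the $f$-sum bound on the thermal Fisher information [11]. They are close to the inequalities of Refs. [2,12,13]. To our knowledge they have not been applied to density ripples, for which the response can be evaluated exactly in an important case.

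We call a release *sudden* if it consists of a unitary $W$ that commutes with the line density, followed by free axial motion for the time $t$. This is exact when the interactions are switched off at release. It also covers transverse expansion with interactions of any strength, provided that axial motion during that stage can be neglected. Set $\ell=\hbar qt/m$ and define, in the state after $W$,

$$
\Gamma_\ell(z)=\int d^2r\,\langle\psi^\dagger(\mathbf r,z+\tfrac\ell2)\,\psi(\mathbf r,z-\tfrac\ell2)\rangle,\qquad
\gamma=\frac1N\left|\int e^{i(\Lambda-1)qz}\,\Gamma_\ell(z)\,dz\right|.\tag{3}
$$

Thus $\gamma\le1$ is the degree of first-order coherence at distance $\ell$, after removal of a uniform axial expansion by a factor $\Lambda$. For every $q>0$ and every choice of $\Lambda>0$ (Sec. B),

$$
\boxed{\;P(q)\;\ge\;\frac{2\Theta}{\Lambda}\,\gamma^2\,\frac{\sin^2x}{x},\qquad
\Theta=\frac{k_BT}{N\hbar\omega_z},\qquad x=\frac{\Lambda\hbar q^2t}{2m}\;}\tag{4}
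$$

For $\gamma=\Lambda=1$ the right-hand side is the weak-fluctuation 1D spectrum of Refs. [7–9]. Equation (4) shows that a fully coherent 3D condensate has at least this much ripple power. At given $N$ and $T$, an image with weaker ripples certifies a *lack* of coherence. For $^{87}$Rb and $t=34$ ms, the distance probed at the maximum of $\sin^2x/x$ is $\ell\approx7.6\,\Lambda^{-1/2}\,\mu$m.

Near the 1D end, $\ell$ can be comparable to the coherence length $\lambda_T=2\hbar^2n/mk_BT$, and higher orders in the phase matter. These can be included in classical-field theory, which describes the equilibrium of the stochastic GP equation. We allow any finite number of transverse modes and impose no axial cutoff. For a sudden release from a uniform guide, with $\Lambda=1$ (Sec. C),

$$
S(q)\;\ge\;2n\gamma^2\sum_{\nu=1}^\infty\frac{(2/\lambda_T)^\nu}{\nu!\,g_\nu}\int_0^\ell(\ell-X)^\nu\cos qX\,dX .\tag{5}
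$$

Here $g_\nu=\langle\hat n^\nu\rangle/n^\nu$ are the moments of the fluctuating line density $\hat n$ in the trap. Every term is nonnegative, and the first reproduces Eq. (4). For a quasicondensate, $g_\nu=1$ and $\gamma=e^{-\ell/\lambda_T}$, and Eq. (5) is an equality at every $\ell/\lambda_T$: the sum is the nonlinear spectrum of Refs. [7,8]. Transverse modes can lower this floor only by reducing the coherence or by increasing the density fluctuations.

We next ask how far above the floor the spectrum lies. We use Bogoliubov theory for a harmonic guide with sound velocity $c$, keeping all transverse modes, the Bose occupation numbers and the interactions during the entire flight. With $x=\hbar q^2t/2m$ we obtain (Sec. D)

$$
0\le\frac{(\hbar q)^2S}{4mk_BT}-R^2\le\left(\frac{\hbar q}{2mc}+\delta\right)^2+\frac{x^2\,[1+(\omega_\perp t)^{-2}]}{12\,\tilde T^2},\tag{6}
$$

$$
|R-\sin x|\le\delta,\qquad\delta=\sqrt{\frac{2x\tilde\mu}{\omega_\perp t}}\;\operatorname{arsinh}(\omega_\perp t).\tag{7}
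$$

At fixed $x$ and any $\tilde\mu>0$, both $\delta$ and $\hbar q/2mc$ vanish as $\omega_\perp t\to\infty$. The real release then has the response of a sudden one, and for $\tilde T\gg1$ the floor is attained throughout the crossover.

To apply this to a trapped cloud we use the local density approximation. The transverse expansion acts as an axial lens whose strength is independent of $\tilde\mu$ (Sec. E). In the limit just described, and for $\ell\ll\lambda_T$, the peak of the spectrum is

$$
P_{\rm pk}=1.449\,\frac{\Theta}{\Lambda},\qquad\Lambda=1+\frac{\pi\omega_z^2t}{2\omega_\perp}.\tag{8}
$$

With the equation of state used in Ref. [9], scattering length $a$ and $a_\perp=\sqrt{\hbar/m\omega_\perp}$,

$$
\Theta=\frac{15}{2\sqrt2}\,\frac{a}{a_\perp}\,\frac{\tilde T}{\tilde\mu^{3/2}(2\tilde\mu+5)}.\tag{9}
$$

At fixed $a/a_\perp$ and $\Lambda$, the slope of $P_{\rm pk}$ against $\tilde T$ thus falls by a factor of 19 between $\tilde\mu=1$ and $\tilde\mu=4.5$. The temperature dependence fades without any threshold, because the same thermal energy per mode is shared among more atoms.

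The occupation defined in Ref. [9] is, for aspect ratio $\kappa=\omega_\perp/\omega_z$,

$$
\frac{N_{1D}}{N}=2\Theta\left[\ln(1.17\kappa)+O(1/\kappa)\right].\tag{10}
$$

It differs from $2\Theta/\Lambda$ by the factor $\Lambda\ln(1.17\kappa)$. Table I evaluates this factor for the six traps in Fig. 1 of Ref. [9]. The logarithm and the axial expansion vary in opposite directions, and their product is constant within 7%. For these traps, a collapse against $N_{1D}/N$ is a collapse against $\Theta/\Lambda$. The two variables can be told apart elsewhere: raising $\kappa$ from 80 to 800 at $\Lambda\approx1$ should reduce $P_{\rm pk}/(N_{1D}/N)$ by one third.

**Table I.** Scaling factors for $t=34$ ms.

| $\omega_\perp/2\pi$ (Hz) | 1235 | 1380 | 1005 | 800 | 740 | 395 |
|---|---|---|---|---|---|---|
| $\omega_z/2\pi$ (Hz) | 16.1 | 17.4 | 16.9 | 20.8 | 23.2 | 33.7 |
| $\Lambda$ | 1.07 | 1.07 | 1.10 | 1.18 | 1.24 | 1.96 |
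| $\ln(1.17\kappa)$ | 4.50 | 4.53 | 4.24 | 3.81 | 3.62 | 2.62 |
| product | 4.8 | 4.9 | 4.6 | 4.5 | 4.5 | 5.1 |

Unlike Eq. (2), Eq. (8) is a limiting law, and we have not fitted it to data. It omits finite resolution, nonlinear saturation and the damping by residual interactions found in Ref. [5], which matters at the 3D end. The estimate $\delta$ establishes the limit but is too crude to certify its accuracy at $\omega_\perp t\sim10^2$.

Nor do we identify the cause of the deficit seen in Ref. [9]. However, Eq. (2) leaves only three ways to fall below the linearized GP prediction:

1. The true response is weaker than the GP response, for example through collisions or imperfect imaging.
2. The thermal cloud raises $n$ above the condensate density. In Eq. (4), too, $N$ counts all atoms.
3. The state is not thermal at the assigned temperature.

A measurement of the grating response would test the first possibility directly.

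In conclusion, density ripples obey an exact lower bound in every dimension, and the bound is saturated in the quasicondensate and Bogoliubov limits. In these limits, their disappearance towards 3D reflects the decrease of $k_BT/N\hbar\omega_z$ and the growth of the axial expansion. Since Eqs. (2) and (4) assume nothing about the geometry, they apply equally to other dimensional crossovers. It would be interesting to know whether Eq. (5) has a quantum counterpart, and whether $N$ in the $f$-sum rule can be replaced by the superfluid number.

---

# Supplemental Material

We set $\hbar=m=k_B=1$ and $\beta=1/T$. For complex $Y$, $\operatorname{Var}Y=\langle|Y-\langle Y\rangle|^2\rangle$.

## A. Fluctuations and response

The expansion and the detection together define a positive operator-valued measure $M(dY)$ on the trapped state. Let $A=\int Y\,M(dY)$ and $\delta A=A-\langle A\rangle$. For real $Y$ one has $\int Y^2M(dY)\ge A^2$. Applying this to the real and imaginary parts of $Y$ gives

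$$
\operatorname{Var}Y\ge\tfrac12\langle\delta A^\dagger\delta A+\delta A\,\delta A^\dagger\rangle=\tfrac12\sum_{a,b}(w_a+w_b)|\delta A_{ab}|^2,\tag{S1}
$$

where $w_a\propto e^{-\beta E_a}$ are the Gibbs weights of the eigenstates of $H$.

Imprinting a phase $\eta f(z)$ applies the unitary $e^{i\eta B}$, with $B=\sum_jf(z_j)$. The derivative of $\langle Y\rangle$ at $\eta=0$ is

$$
\mathcal R[f]=i\langle[A,B]\rangle=i\sum_{a,b}(w_a-w_b)\,\delta A_{ab}B_{ba}.\tag{S2}
$$

We extend $\mathcal R$ linearly to complex $f$. It vanishes for constant $f$, so decomposing $f$ into steps gives $\mathcal R[f]=\int Kf'\,dy$.

The Cauchy-Schwarz inequality and Eq. (S1) give

$$
|\mathcal R[f]|^2\le\operatorname{Var}Y\;\sum_{a,b}\frac{2(w_a-w_b)^2}{w_a+w_b}|B_{ba}|^2 .
$$

Since $(w_a-w_b)/(w_a+w_b)=\tanh[\beta(E_b-E_a)/2]$ and $|\tanh y|\le|y|$, the sum is at most

$$
\beta\sum_{a,b}(w_a-w_b)(E_b-E_a)|B_{ba}|^2=\beta\langle[B^\dagger,[H,B]]\rangle=\beta\int n|f'|^2dz .
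$$

The last equality is the $f$-sum rule, which holds because $V$ commutes with $B$. Hence

$$
\operatorname{Var}Y\ge T\,\frac{\left|\int Kf'\,dy\right|^2}{\int n|f'|^2dy}.\tag{S3}
$$

Take $f'=K^*/(n+\epsilon)$ for $|y|<1/\epsilon$ and $f'=0$ elsewhere. The ratio in Eq. (S3) is then at least $\int_{|y|<1/\epsilon}|K|^2/(n+\epsilon)\,dy$, and $\epsilon\to0$ gives Eq. (2). In a uniform guide, $f=e^{iqz}$ has $\mathcal R=2NR$ and $\int n|f'|^2=Nq^2$, which gives the grating bound.

In Bogoliubov theory the real and imaginary parts of the fluctuation of $\tilde n(q)$ are linear functionals $\Phi$ of the initial quadratures. Because $\coth y\ge1/y$, the variance of each is at least its classical value,

$$
\operatorname{Var}_{\rm cl}\Phi=T\sup\frac{\Phi^2}{2E}.\tag{S4}
$$

The supremum runs over initial perturbations, and $E$ is their quadratic energy. A phase imprint has $2E=\int nf'^2$, with $n$ the condensate line density. Restricting the supremum to imprints gives Eq. (2) in this theory.

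## B. Sudden release

Under free axial motion, $e^{-iqz}$ evolves into

$$
e^{-iq(z+p_zt)}=e^{-i\ell p_z/2}\,e^{-iqz}\,e^{-i\ell p_z/2},\qquad\ell=qt .
$$

The outer factors are translations by $\ell/2$, so $\langle\tilde n(q)\rangle=\int e^{-iqz}\Gamma_\ell(z)\,dz$. An imprint commutes with $W$ and can be applied after it. Its exact effect is therefore

$$
\langle\tilde n(q)\rangle_f=\int dz\,e^{-iqz}\,\Gamma_\ell(z)\exp\left[-i\int_{z-\ell/2}^{z+\ell/2}f'(y)\,dy\right].\tag{S5}
$$

Expanding to first order,

$$
K(y)=-i\int_{y-\ell/2}^{y+\ell/2}e^{-iqz}\,\Gamma_\ell(z)\,dz .\tag{S6}
$$

Choose $f'=e^{iky}$ with $k=\Lambda q$ in Eq. (S3). Then $k\ell/2=x$, and

$$
\int n|f'|^2dy=N,\qquad\left|\int Kf'\,dy\right|=\frac{2|\sin x|}{k}\,N\gamma .
$$

Thus $\operatorname{Var}\tilde n(q)\ge4NT\gamma^2\sin^2x/k^2$. Substituting $k^2=2\Lambda x/t$ and dividing by $\omega_ztN^2$ gives Eq. (4).

The inequality $\gamma\le1$ follows from $|\Gamma_\ell(z)|^2\le n(z+\ell/2)\,n(z-\ell/2)$. The function $\sin^2x/x$ is largest where $\tan x=2x$, at $x=1.166$, and its value there is $0.7246$.

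## C. Classical fields to all orders

Let $\chi(z)$ be the vector of amplitudes of finitely many transverse modes, on an interval with free ends. Its Gibbs weight is $e^{-\beta E}$, with

$$
E=\int dz\left[\tfrac12|\partial_z\chi|^2+\mathcal V(\chi,z)\right].
$$

The potential $\mathcal V$ includes the transverse energies and the repulsive quartic interaction, and is invariant under a common phase rotation of the components. Write $\hat n=\chi^\dagger\chi$ and $\hat\jmath=\operatorname{Im}\chi^\dagger\partial_z\chi$. We use Bhattacharyya's method of higher-order variance bounds [14], with phase imprints as the parameters.

The map $\chi\to e^{if}\chi$ has unit Jacobian. With $u=f'$, the imprinted ensemble therefore has the density

$$
Z_u=e^{-\beta(E[e^{-if}\chi]-E[\chi])}=\exp\left[\beta\int\left(\hat\jmath\,u-\tfrac12\hat nu^2\right)dz\right]
$$

relative to equilibrium. In the continuum this is Girsanov's formula. It implies $Z_uZ_v=Z_{u+v}\exp(\beta\int\hat nuv)$. Since an imprint leaves $\hat n$ unchanged,

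$$
\langle Z_uZ_v\rangle=\left\langle\exp\left(\beta\int\hat n\,uv\,dz\right)\right\rangle .\tag{S7}
$$

The quartic repulsion makes this finite for bounded $u$ and $v$.

Define $h_\nu(u)=\partial_\eta^\nu Z_{\eta u}|_{\eta=0}$. Comparing powers of $u$ and $v$ in Eq. (S7) gives

$$
\langle h_\nu(u)h_{\nu'}(v)\rangle=\delta_{\nu\nu'}\,\nu!\,\beta^\nu\int\rho_\nu\prod_{i=1}^\nu u(y_i)v(y_i)\,dy_i,
$$

where $\rho_\nu=\langle\hat n(y_1)\cdots\hat n(y_\nu)\rangle$. By polarization, $h_\nu$ extends linearly from products $\prod_iu(y_i)$ to symmetric functions $F(y_1,\dots,y_\nu)$. The extension satisfies

$$
\langle|h_\nu[F]|^2\rangle=\nu!\,\beta^\nu\int\rho_\nu|F|^2,\qquad\langle Yh_\nu[F]\rangle=\int K_\nu F,
$$

where $K_\nu$ is the $\nu$th functional derivative of $\langle Y\rangle_f$ with respect to $f'$.

Different orders are orthogonal to each other and to the constant $h_0=1$. Bessel's inequality, with $F$ approaching $K_\nu^*/\rho_\nu$ at each order, gives

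$$
\operatorname{Var}Y\ge\sum_{\nu\ge1}\frac{T^\nu}{\nu!}\int\frac{|K_\nu|^2}{\rho_\nu}\,d^\nu y .\tag{S8}
$$

This holds for any trap and any flight.

For a sudden release, $W$ is now any map of the field that commutes with imprints, and Eq. (S5) still applies. It gives

$$
K_\nu=(-i)^\nu\int dz\,e^{-iqz}\,\Gamma_\ell(z)\prod_{i=1}^\nu\mathbf 1\left(|y_i-z|<\ell/2\right).
$$

In a long uniform guide, $|\Gamma_\ell|=\gamma n$. Two windows of length $\ell$ whose centres are a distance $X<\ell$ apart overlap over a length $\ell-X$. Per unit length of the guide, therefore,

$$
\int|K_\nu|^2d^\nu y\;\to\;2\gamma^2n^2\int_0^\ell(\ell-X)^\nu\cos qX\,dX,
$$

which also shows that these integrals are nonnegative. Hölder's inequality gives $\rho_\nu\le g_\nu n^\nu$. Inserting both results in Eq. (S8) and using $T/n=2/\lambda_T$ proves Eq. (5).

For $g_\nu=1$ and $\gamma=e^{-\ell/\lambda_T}$, the series sums to

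$$
2n\int_0^\ell\left(e^{-2X/\lambda_T}-e^{-2\ell/\lambda_T}\right)\cos qX\,dX .
$$

For a Brownian phase, the bracket is the covariance of the phase factors of two windows a distance $X$ apart. This expression is therefore the exact quasicondensate spectrum, Eq. (B3) of Ref. [8] divided by $n$.

## D. Interacting expansion in Bogoliubov theory

We also set $\omega_\perp=1$, and write $\varepsilon=q^2/2$ and $b(s)=\sqrt{1+s^2}$. Let $\phi>0$ be the normalized transverse GP ground state of the guide, and let $U=4\pi an\phi^2$. Define

$$
L_-=-\tfrac12\nabla_\perp^2+\tfrac12r^2+U-(1+\tilde\mu),\qquad L_+=L_-+2U .
$$

Then $L_-\phi=0$ and $L_-\ge0$. We need two further properties.

First, the oscillator energy is at least 1, so $\langle\phi,L_-\phi\rangle=0$ implies $G\equiv\langle\phi,U\phi\rangle\le\tilde\mu$.

Second, differentiating the GP equation with respect to $n$ gives $L_+\partial_n(\sqrt n\phi)=(\partial_n\mu)\sqrt n\phi$. Hence $\langle\phi,L_+^{-1}\phi\rangle=1/2c^2$, with $c^2=n\,\partial_n\mu$.

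The background expands by an exact radial scaling with factor $b$ [15]. In the scaled frame, write a standing-wave perturbation of a guide of length $L$ as $L^{-1/2}(\xi+i\zeta)\cos qz$. Its quadratures are canonically conjugate and obey [6]

$$
\dot\xi=(b^{-2}L_-+\varepsilon)\zeta,\qquad\dot\zeta=-(b^{-2}L_++\varepsilon)\xi .\tag{S9}
$$

Let $Q=\langle\phi,\xi\rangle$ and $\Pi=\langle\phi,\zeta\rangle$. This wave contributes $\sqrt N\,Q$ to $\tilde n(q)$. Including the sine wave gives $S=2\langle Q(t)^2\rangle$.

Projecting Eq. (S9) on $\phi$ gives $\dot Q=\varepsilon\Pi$ and $\dot\Pi=-\varepsilon Q-2b^{-2}\langle U\phi,\xi\rangle$. With $x=\varepsilon t$, the solution is

$$
Q(t)=Q_0\cos x+\Pi_0\sin x-2\int_0^t\frac{\sin\varepsilon(t-s)}{b^2(s)}\,\langle U\phi,\xi(s)\rangle\,ds .\tag{S10}
$$

To bound the integral, introduce

$$
\mathcal E(s)=\langle\xi,(L_++\varepsilon b^2)\xi\rangle+\langle\zeta,(L_-+\varepsilon b^2)\zeta\rangle .
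$$

Its initial value $\mathcal E_0$ is twice the energy in the trap. Equation (S9) gives $\dot{\mathcal E}=2b\dot b\,\varepsilon(\|\xi\|^2+\|\zeta\|^2)$, which lies between $0$ and $2(\dot b/b)\mathcal E$. Therefore

$$
\mathcal E_0\le\mathcal E(s)\le b^2(s)\,\mathcal E_0 .\tag{S11}
$$

It follows that $|\langle U\phi,\xi\rangle|^2\le G\langle\xi,U\xi\rangle\le Gb^2\mathcal E_0/2$. Since $\int_0^tds/b=\operatorname{arsinh}t$, every solution satisfies

$$
|Q(t)-Q_0\cos x-\Pi_0\sin x|\le\sqrt{2G\mathcal E_0}\,\operatorname{arsinh}t\le\delta\sqrt{\mathcal E_0/\varepsilon}.\tag{S12}
$$

A phase grating corresponds to the initial data $(0,\phi)$, for which $\mathcal E_0=\varepsilon$ and $Q(t)=R$. This proves Eq. (7).

The grating is orthogonal, in the quadratic form $\mathcal E_0$, to all data with $\Pi_0=0$. Equation (S4) therefore splits as

$$
\langle Q^2\rangle_{\rm cl}=T\left(\frac{R^2}{\varepsilon}+\sigma^2\right),\qquad\sigma=\sup_{\Pi_0=0}\frac{|Q(t)|}{\sqrt{\mathcal E_0}}.
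$$

Cauchy-Schwarz gives $Q_0^2\le\mathcal E_0\langle\phi,L_+^{-1}\phi\rangle=\mathcal E_0/2c^2$. Together with Eq. (S12), this yields $\sqrt\varepsilon\,\sigma\le q/2c+\delta$.

It remains to bound the quantum correction. Expand $Q(t)$ in the canonical quadratures of the trapped modes, of frequencies $\Omega_j$. Let $C_j$ be the sum of the two squared coefficients of mode $j$. Then

$$
\langle Q^2\rangle=\tfrac12\sum_jC_j\coth(\Omega_j/2T).
$$

From $1/y\le\coth y\le1/y+y/3$,

$$
0\le\langle Q^2\rangle-\langle Q^2\rangle_{\rm cl}\le\frac1{12T}\sum_j\Omega_jC_j .
$$

Equation (S9) conserves the symplectic product. Thus $Q(t)$ is the symplectic product of the initial data with the particular solution that equals $(0,\phi)$ at time $t$. The sum $\sum_j\Omega_jC_j$ is the value of $\mathcal E_0$ for that solution. By Eq. (S11) it is at most $\mathcal E(t)=\varepsilon b^2(t)$. Collecting terms,

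$$
0\le\frac{\varepsilon S}{2T}-R^2\le\left(\frac q{2c}+\delta\right)^2+\frac{\varepsilon^2b^2(t)}{12T^2},
$$

which is Eq. (6).

## E. Scaling variables

In the local density approximation, the slice at $z$ is a transverse ground state with chemical potential $\mu(z)=\mu(0)-\omega_z^2z^2/2$. During a sudden release each slice follows the scaling solution [15] and acquires the phase $-\mu(z)\arctan(\omega_\perp t)/\omega_\perp$. The radial part of the scaling phase does not depend on $z$.

For $\omega_\perp t\gg1$, the net axial phase is therefore $\alpha z^2/2$, with $\alpha=\pi\omega_z^2/2\omega_\perp$ at every $\tilde\mu$. This agrees with the Thomas-Fermi result of Ref. [16].

When $\ell$ is much smaller than both $\lambda_T$ and the cloud, $\Gamma_\ell(z)=n(z)e^{-i\alpha\ell z}$. The choice $\Lambda=1+\alpha t$ then gives $\gamma=1$. Equation (S6) becomes

$$
K(y)=-i\,n(y)\,e^{-iky}\,\frac{2\sin x}{k},\qquad k=\Lambda q,
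$$

so the right-hand sides of Eqs. (2) and (4) agree after normalization. Applying Eqs. (6) and (7) locally makes the bound an equality in the stated limit, and maximizing over $x$ gives Eq. (8).

For the equation of state $\tilde\mu=\sqrt{1+4an}-1$, the cloud has half-length $z_0=\kappa a_\perp\sqrt{2\tilde\mu}$. Its profile is $4an(z)=[1+\tilde\mu(1-z^2/z_0^2)]^2-1$. Integration gives [4,8]

$$
N=\frac{2z_0\,\tilde\mu\,(2\tilde\mu+5)}{15a},
$$

and Eq. (9) follows from $\Theta=\kappa\tilde T/N$.

Finally, Ref. [9] defines $N_{1D}=\sum_jT/\epsilon_j$, summed over the modes with $\epsilon_j=\omega_z\sqrt{j(j+3)}/2<\omega_\perp$. Hence

$$
\frac{N_{1D}}N=2\Theta\sum_{j=1}^{J}\frac1{\sqrt{j(j+3)}},\qquad J=2\kappa+O(1).
$$

We compare the summand with $1/(j+3/2)$. The sum of the latter is $\ln J-\Psi(5/2)+O(1/J)$, where $\Psi$ is the digamma function and $\Psi(5/2)=0.703$. The differences form a convergent series with sum $0.167$. The total is $\ln(2\kappa)-0.536+O(1/\kappa)$, which is Eq. (10).
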